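\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title{On Presentations of Direct Powers of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact number of relators needed to define the large direct powers $G^n$ of a finitely presented group $G$ with $H_1(G) \ne 0$ or $H_2(G) \ne 0$. For all sufficiently large $n$, the homological lower bound is attained on every finite generating set of $G^n$. Consequently, $G^n$ is efficient and none of its presentations has a relation gap. The group $G$ may be infinite, perfect and torsion-free; the perfect case is treated by means of knots in homology $3$-spheres. An example shows that the assumption on homology cannot be dropped.
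\end{abstract}
\maketitle

\section{Introduction}

In 1961, Epstein \cite{E} introduced the notion of an efficient group, one that can be defined by as few relators as its homology permits. Not every group is efficient: Swan \cite{S} found finite counterexamples and Lustig \cite{L} found a torsion-free one. The behavior of efficiency under direct powers has been studied since Wiegold \cite{W} asked about the squares of $A_5$ and $SL(2,5)$. The difficulty is that the obvious presentation of $G^n$ has quadratically many commutator relators, and homology accounts for only some of them, or for none if $G$ is perfect. In this paper, we determine the deficiency and the least number of relators of all large direct powers of every finitely presented group that is not superperfect.

\medskip

Let $d(\Gamma)$ denote the least number of generators of a group $\Gamma$. We write $H_i(\Gamma)$ for integral homology and $b(\Gamma)$ for the torsion-free rank of $H_1(\Gamma)$. The group $\Gamma$ is {\em superperfect} if $H_1(\Gamma) = H_2(\Gamma) = 0$. For a finitely generated abelian group $A$ and a prime $p$, put $d_p(A) := \dim A/pA$, so that $d(A) = \max_p d_p(A)$.

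Suppose that $\Gamma = F/N$ is finitely presented, where $F$ is free of finite rank $\rk F$. Let $d_F(N)$ be the least number of elements whose normal closure in $F$ is $N$. Hopf's formula, see \cite[Chapter II]{Br}, gives an exact sequence
\begin{equation}\label{hopf}
0 \to H_2(\Gamma) \to N/[N,F] \to F/[F,F] \to H_1(\Gamma) \to 0 .
\end{equation}
Hence $N/[N,F] \cong H_2(\Gamma) \oplus \Z^{\rk F - b(\Gamma)}$ and
\begin{equation}\label{low}
d_F(N) \ge d(N/[N,F]) = \rk F - b(\Gamma) + d(H_2(\Gamma)) .
\end{equation}
The {\em deficiency} $\df(\Gamma)$ is the maximum of $\rk F - d_F(N)$ over all such pairs $F, N$, and $\Gamma$ is {\em efficient} if $\df(\Gamma) = b(\Gamma) - d(H_2(\Gamma))$. The minimum of $d_F(N)$ over all such pairs is denoted by $\rho(\Gamma)$.

Our main result is as follows.

\begin{thm}\label{t1}
Let $G$ be a finitely presented group that is not superperfect. Then there is an integer $n_0$ with the following property. If $n \ge n_0$, $F$ is a free group of finite rank and $N$ is the kernel of an arbitrary epimorphism $F \to G^n$, then
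$$
d_F(N) = \rk F - b(G^n) + d(H_2(G^n)) .
$$
\end{thm}

Note that $n_0$ does not depend on the epimorphism. In the next three corollaries, $G$ is as in Theorem~\ref{t1} and $n$ is sufficiently large.

\begin{cor}\label{c1}
The group $G^n$ is efficient, and its deficiency is attained on every finite generating set.
\end{cor}

\begin{cor}\label{c2}
{\rm (a)} If $G$ is perfect, then
$$
\rho(G^n) = d(G^n) + n\, d(H_2(G)) .
$$

{\rm (b)} If $G$ is not perfect, let $r := d(H_1(G))$ and let $c$ be the maximum of $d_p(H_2(G))$ over the primes $p$ with $d_p(H_1(G)) = r$. Then
$$
\rho(G^n) = r^2 \binom n2 + (r - b(G) + c)\, n .
$$
\end{cor}

The {\em relation gap} of $\Gamma = F/N$ is the difference between $d_F(N)$ and the least number of generators of the $\Z\Gamma$-module $N/[N,N]$. Presentations with a positive relation gap are now known to exist, see Bartholdi, Bridson, Mikhailov and Nicholson \cite{BBMN}.

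\begin{cor}\label{c3}
Every finite presentation of $G^n$ has relation gap zero.
\end{cor}

For example, Lustig's inefficient group $G$ is the direct product of the trefoil group and $\Z$. Here $H_1(G) \cong \Z^2$ and $H_2(G) \cong \Z$, so $\rho(G^n) = 2n^2 - n$ for large $n$.

\smallskip

Let us compare these results with earlier work. Campbell, Robertson and Williams \cite{CRW} proved that large direct powers of a finite imperfect group are efficient. For perfect groups, efficiency was established for certain small powers, such as $A_5^2$ by Kenne \cite{Ke} and $PSL(2,p)^3$ by Campbell, Miyamoto, Robertson and Williams \cite{CMRW}. For general finitely presented groups, the growth of $\rho(G^n)$ was investigated by Bridson \cite{B}. He showed that, up to multiplicative constants, it is quadratic when $H_1(G) \ne 0$ and linear when $H_1(G) = 0 \ne H_2(G)$, and that it is $O(\log^3 n)$ when $G$ is superperfect. Corollary~\ref{c2} replaces the first two estimates with exact values. The third estimate is an ingredient of our proof, see Lemma~\ref{L3}.

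The proof gets rid of superfluous relators by multiplying them into relators that homology requires anyway, in such a way that they become central. The idea of altering relators so as to force commutation has been used before, by Hog, Lustig and Metzler \cite{HLM} for free products and by Harlander \cite{H} for direct products with cyclic groups. In those settings one has essential relators that are powers or commutators. A perfect torsion-free group need not have such relators. We use instead the fact that a meridian of a knot commutes with a longitude.

\smallskip

Theorem~\ref{t1} and Corollaries~\ref{c1}--\ref{c3} are proved in Sect.~2. In Sect.~3, we exhibit a superperfect group none of whose direct powers is efficient and indicate what is left open.

\section{Proofs of Theorem~\ref{t1} and Corollaries~\ref{c1}--\ref{c3}}

In view of \eqref{low}, we have to find $d(N/[N,F])$ normal generators of $N$. We begin with two general lemmas.

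Let $\R = (R_1, \dots, R_m)$ be a tuple of elements of a free group $F$. We say that $\R$ {\em has $g$ slots} if there are pairwise disjoint subsets $J_1, \dots, J_g$ of $\{1, \dots, m\}$ with the following property.

\begin{enumerate}
\item[(S)] For all $S_1, \dots, S_g \in F$, the images of $S_1, \dots, S_g$ are central in the quotient of $F$ by the $m$ relations
\begin{equation}\label{tw}
R_j = S_i \quad (j \in J_i, \ 1 \le i \le g), \qquad R_j = 1 \quad (j \notin J_1 \cup \dots \cup J_g).
\end{equation}
\end{enumerate}

\begin{lem}\label{L1}
Let $N$ be a normal subgroup of $F$ and let $\R$ be an $m$-tuple of elements of $N$ that generate $N$ modulo $[N,F]$. Suppose that $\R$ has $g$ slots and that $N$ is the normal closure of $\R$ together with $g$ further elements. Then $d_F(N) \le m$.
\end{lem}

\begin{proof}
Let $S_1, \dots, S_g$ be the further elements. After multiplying each of them by a suitable word in $R_1, \dots, R_m$, we may assume that they lie in $[N,F]$. Let $N_0 \subseteq N$ be the normal subgroup defined by the relations \eqref{tw}. Then $N/N_0$ is the normal closure in $F/N_0$ of the images of $S_1, \dots, S_g$. By (S), the subgroup $N/N_0$ is central, that is, $[N,F] \subseteq N_0$. Hence all $S_i$ belong to $N_0$ and $N = N_0$.
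\end{proof}

The second lemma is a standard form of Tietze's theorem. By $F(Y)$ we denote the free group with basis $Y$.

\begin{lem}\label{L2}
Let $\Gamma = \langle Y \mid \cS \rangle$ and let $\pi : F(X) \to \Gamma$ be an epimorphism. Let $\eta : F(Y) \to F(X)$ be a homomorphism such that $\pi\eta$ is the natural map. For $x \in X$, let $W_x \in F(Y)$ represent $\pi(x)$, and put
$$
\Omega_x := x^{-1} \eta(W_x) .
$$
Then $\ker \pi$ is the normal closure of $\eta(\cS)$ and the elements $\Omega_x$, $x \in X$.
\end{lem}

\begin{proof}
These elements lie in $\ker \pi$. Let $Q$ be the quotient of $F(X)$ by their normal closure. Then $\eta$ induces a homomorphism $\Gamma \to Q$, which is onto because of the relations $\Omega_x = 1$. Its composition with the map $Q \to \Gamma$ induced by $\pi$ is the identity. So both maps are isomorphisms.
\end{proof}

We now distinguish two cases.

\medskip

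{\em Case 1: $G$ is perfect.} We need two more lemmas. The first is due to Bridson \cite{B}. We include a proof because the form of the generators matters to us.

\begin{lem}\label{L3}
Let $U$ be a finitely presented superperfect group generated by $a_1, \dots, a_k$. Then $U^n$, $n \ge 2$, has a presentation $\langle Y \mid \cS \rangle$ such that $|Y| = O(\log n)$, $|\cS| = O(\log^3 n)$, and every coordinate of every generator $y \in Y$ is one of $1, a_1, \dots, a_k$.
\end{lem}

\begin{proof}
First let $n = 2^q$ and index the coordinates by binary strings of length $q$. For a set $B$ of coordinates and $u \in U$, let $\Delta_B(u)$ be the element equal to $u$ on $B$ and to $1$ elsewhere. Let $Y_q$ consist of the $k(q+1)$ elements $\Delta_B(a_i)$, where $B$ is either the set of all strings or the set of strings with $1$ in a given position. The subgroup $\langle Y_q \rangle$ contains $\Delta_B(U)$ for these sets $B$, and hence for their complements. As $U$ is perfect, we have $[\Delta_B(U), \Delta_{B'}(U)] = \Delta_{B \cap B'}(U)$. Therefore $\langle Y_q \rangle$ contains every direct factor, and $Y_q$ generates $U^n$.

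Let $\langle Y_q \mid \cS_q \rangle$ be a presentation of $U^{2^q}$, let $\langle Y'_q \mid \cS'_q \rangle$ be a copy of it, and put $t := |Y_q|$. Let $K$ be the kernel of the map from $E := F(Y_q \cup Y'_q)$ onto $U^{2^{q+1}}$. The latter group is superperfect, so $K/[K,E] \cong \Z^{2t}$ by \eqref{hopf}. Impose on $E$ the relations
$$
[y, y'] = 1 \quad (y \in Y_q, \ y' \in Y'_q), \qquad S = S' \quad (S \in \cS_q),
$$
where $S'$ is the copy of $S$. They make every $S$ central, and so they kill $[K,E]$. Adding $2t$ generators of $K/[K,E]$, we get a presentation of $U^{2^{q+1}}$ with $|\cS_q| + t^2 + 2t$ relators. By Lemma~\ref{L2}, passing to the generators $Y_{q+1}$ costs $k(q+2)$ more relators. By induction, we can take $|\cS_q| = O(q^3)$.

Finally, if $2^{q-1} < n < 2^q$, choose a set $B$ of $2^q - n$ coordinates and add the $k$ relators $\Delta_B(a_i)$. Since $U$ is perfect, their normal closure is the product of the factors indexed by $B$.
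\end{proof}

\begin{lem}\label{L4}
Let $P$ be a finitely generated perfect group and let $\gamma \in P$. Then there are an integer $h \ge 1$, words $T_1, \dots, T_h, L$ in a free group of rank $h$, and a tuple $\mathbf{u} \in P^h$ such that the following hold.
\begin{enumerate}
\item[(K1)] The matrix of exponent sums of $T_1, \dots, T_h$ has determinant $\pm 1$.
\item[(K2)] The commutator $[T_1, L]$ is in the normal closure of $T_2, \dots, T_h$.
\item[(K3)] $T_1(\mathbf{u}) = \dots = T_h(\mathbf{u}) = 1$ and $L(\mathbf{u}) = \gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e_1, \dots, e_l$ generate $P$. They satisfy relations $e_i = C_i(e_1, \dots, e_l)$, where each $C_i$ is a product of commutators. Form an orientable $4$-manifold $W$ by attaching $l$ one-handles to a $4$-ball, and then $l$ two-handles along disjoint framed knots that represent the words $e_i^{-1} C_i$. Then $W$ has the homology of a point and $\pi_1(W)$ maps onto $P$. By Lefschetz duality, $M := \partial W$ is a homology $3$-sphere. Since $W$ is obtained from a collar of $M$ by attaching handles of index at least $2$, the map $\pi_1(M) \to \pi_1(W)$ is onto. Thus there is an epimorphism $\theta : \pi_1(M) \to P$.

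Choose a knot in $M$ that represents an element of $\theta^{-1}(\gamma)$, and let $M_0$ be the complement of an open tubular neighborhood of it. The compact $3$-manifold $M_0$ is bounded by a torus, so it is homotopy equivalent to a finite $2$-complex of Euler characteristic $0$. Therefore $\pi_1(M_0)$ has a presentation with $h$ generators and $h-1$ relators $T_2, \dots, T_h$.

Let the words $T_1$ and $L$ represent a meridian and a longitude of the knot. We join both to the base point by the same path, chosen so that $\theta$ takes the longitude to $\gamma$. They commute in $\pi_1(M_0)$, which is (K2). The words $T_1, \dots, T_h$ define $\pi_1(M)$, and $H_1(M) = 0$, which gives (K1). For (K3), let $\mathbf{u}$ consist of the images of the $h$ generators under $\theta$.
\end{proof}

Put $A := H_2(G)$, a nonzero finitely generated abelian group. Let $U$ be the universal central extension of $G$. Then $U$ is superperfect and the kernel of $U \to G$ is $A$, see \cite{K}, \cite[\S 5]{M}. In particular, $U$ is finitely presented. The kernel of $U^n \to G^n$ is the central subgroup $Z := A^n$, and $H_2(G^n) \cong A^n$ by the K\"unneth formula.

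Fix generators $a_1, \dots, a_k$ of $U$ and a generating set $A_0$ of $A$ of size $d(A)$. The copies of $A_0$ in the $n$ coordinates form a generating set $Z_0$ of $Z$, and
$$
|Z_0| = n\, d(A) = d(H_2(G^n)) .
$$
Let $\Sigma \subseteq U$ be the finite set of all products $az$, where $a \in \{1, a_1, \dots, a_k\}$ and $z \in \{1\} \cup A_0$. Apply Lemma~\ref{L4} to the group $U^{\Sigma}$ and its element $(\sigma)_{\sigma \in \Sigma}$. This gives an integer $h$ and words $T_1, \dots, T_h, L$ that do not depend on $n$. Projecting to the factors of $U^\Sigma$ and then working coordinatewise, we obtain the following.

\begin{enumerate}
\item[(K4)] If all coordinates of $\gamma \in U^n$ lie in $\Sigma$, then there is $\mathbf{u} \in (U^n)^h$ such that $T_1(\mathbf{u}) = \dots = T_h(\mathbf{u}) = 1$ and $L(\mathbf{u}) = \gamma$.
\end{enumerate}

Let $U^n = \langle Y \mid \cS \rangle$ be as in Lemma~\ref{L3} and put $g := |\cS|$. Since $g|Y| = O(\log^4 n)$, there is $n_0$ such that
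\begin{equation}\label{room}
g\, |Y|\, (h+1) \le |Z_0| \quad \mbox{for all } n \ge n_0 .
\end{equation}

Let $n \ge n_0$ and let $N$ be the kernel of an epimorphism from $F = F(X)$ to $G^n$. Lift this epimorphism to a homomorphism $\pi : F \to U^n$. Since $\pi(F) Z = U^n$ and $Z$ is central, $\pi(F)$ contains $[U^n, U^n] = U^n$. Thus $\pi$ is onto and $N = \pi^{-1}(Z)$. Put $K := \ker \pi$.

Apply Lemma~\ref{L2} to $\pi$. As $U^n$ is perfect, we can choose $\eta$ with values in $[F,F]$. Then $\Omega_x$ equals $x^{-1}$ modulo $[F,F]$. By \eqref{hopf}, the map $K/[K,F] \to F/[F,F]$ is an isomorphism. So the elements $\Omega_x$ generate $K$ modulo $[K,F]$.

Using \eqref{room}, we assign to the pairs $(i,y)$, where $1 \le i \le g$ and $y \in Y$, pairwise disjoint subsets of $Z_0$ of size $h+1$. Consider one such pair, and let $\{z_0, z_1, \dots, z_h\}$ be its subset. The coordinates of $yz_0$ lie in $\Sigma$, so (K4) provides a tuple $\mathbf{u} = (u_1, \dots, u_h)$ for $\gamma = y z_0$. By (K1), the abelian group $\langle z_1, \dots, z_h \rangle$ contains elements $\zeta_1, \dots, \zeta_h$ such that $T_j(\zeta_1, \dots, \zeta_h) = z_j$ for all $j$. Choose $\mathbf{v} = (v_1, \dots, v_h) \in F^h$ with $\pi(v_j) = u_j \zeta_j$, and consider the $h+1$ elements
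\begin{equation}\label{gad}
T_1(\mathbf{v}), \ \dots, \ T_h(\mathbf{v}), \quad \eta(y)^{-1} L(\mathbf{v}) .
\end{equation}
Since the $\zeta_j$ are central, the images of these elements under $\pi$ are
$$
z_1, \ \dots, \ z_h, \quad z_0 L(\zeta_1, \dots, \zeta_h) .
$$
Hence the elements \eqref{gad} lie in $N$, and their images generate $\langle z_0, z_1, \dots, z_h \rangle$.

Let $\R$ consist of the elements $\Omega_x$, $x \in X$, the elements \eqref{gad} for all pairs $(i,y)$, and one preimage under $\pi$ of each unassigned element of $Z_0$. Then $\R$ has $|X| + d(H_2(G^n))$ entries. We verify the assumptions of Lemma~\ref{L1}.

The images of the entries generate $Z \cong N/K$, and the $\Omega_x$ generate $K$ modulo $[K,F] \subseteq [N,F]$. So $\R$ generates $N$ modulo $[N,F]$. By Lemma~\ref{L2}, the normal closure of $\R$ and the $g$ elements of $\eta(\cS)$ contains $K$, and therefore equals $N$.

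Let $J_i$ be the set of positions of the entries $T_1(\mathbf{v})$ that come from the pairs $(i,y)$, $y \in Y$. For each such pair, the relations \eqref{tw} include
$$
T_1(\mathbf{v}) = S_i, \qquad T_2(\mathbf{v}) = \dots = T_h(\mathbf{v}) = 1, \qquad L(\mathbf{v}) = \eta(y) .
$$
By (K2), they imply that $S_i$ commutes with $\eta(y)$. The relations $\Omega_x = 1$ show that the elements $\eta(y)$, $y \in Y$, generate the quotient. Thus (S) holds.

Now Lemma~\ref{L1} gives $d_F(N) \le |X| + d(H_2(G^n))$, which settles Case~1.

\medskip

{\em Case 2: $G$ is not perfect.} This time put $A := H_1(G)$ and $r := d(A) \ge 1$. The next lemma is a result of Wiegold and Wilson \cite{WW}, for which we supply a short proof.

\begin{lem}\label{L5}
There is $m_0$ such that $d(G^m) = rm$ for all $m \ge m_0$.
\end{lem}

\begin{proof}
Abelianization shows that $d(G^m) \ge rm$. Write
$G = \langle a_1, \dots, a_r, b_1, \dots, b_e \rangle$ with all $b_l \in [G,G]$. Let $m > 2^{e+1}$ and index the coordinates of $G^m$ by $\Z/m\Z$. Let $g_{i,1}$ have the entry $a_1$ at $i+1$, the entry $b_l$ at $i + 2^l$ for $1 \le l \le e$, and $1$ elsewhere. For $2 \le j \le r$, let $g_{i,j}$ have the entry $a_j$ at $i$ and $1$ elsewhere. Let $H$ be generated by these $rm$ elements.

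The differences $2^l - 2^{l'}$, where $0 \le l, l' \le e$ and $l \ne l'$, are nonzero and distinct modulo $m$. So the supports of two of our elements have at most one common coordinate. At a given coordinate, the generators $a_1, \dots, a_r, b_1, \dots, b_e$ occur as entries of different elements $g_{i,j}$. It follows that $H$ projects onto the corresponding factor and contains all commutators of the generators of that factor. Hence $H \supseteq [G,G]^m$. Since $H$ maps onto $A^m$, we get $H = G^m$.
\end{proof}

Below, the constants implied in $O(n)$ depend on $G$ only. Write $n = m_1 + \dots + m_k$ with $m_0 \le m_i < 2m_0$, and put $\Gamma_i := G^{m_i}$ and $\Gamma := G^n$. By Lemma~\ref{L5}, we have $\Gamma_i = \langle Y_i \mid \cS_i \rangle$, where $|Y_i| = r m_i$ and $|\cS_i|$ is bounded in terms of $G$. For $i < j$, let $\cC_{ij}$ be the set of the $r^2 m_i m_j$ commutators $[y,y']$, where $y \in Y_i$ and $y' \in Y_j$. Then $\Gamma$ is defined on the generators $Y := Y_1 \cup \dots \cup Y_k$ by the union of all $\cS_i$ and $\cC_{ij}$.

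Let $\pi : F \to \Gamma$ be an epimorphism with kernel $N$. We have $d(H_1(\Gamma)) = rn$, and every basis of $F/[F,F]$ lifts to a basis of $F$. So, by the Smith normal form, $F$ has a basis $X = X_1 \sqcup X_2$ such that $|X_1| = rn$ and $\pi(X_2) \subseteq [\Gamma, \Gamma]$. Choose $\eta$ and $W_x$ as in Lemma~\ref{L2}, taking $W_x \in [F(Y), F(Y)]$ for $x \in X_2$. For such $x$, the element $\Omega_x$ equals $x^{-1}$ modulo $[F,F]$.

By the K\"unneth formula, $H_2(\Gamma)$ is the direct sum of the groups $H_2(\Gamma_i)$ and
$$
D_{ij} := H_1(\Gamma_i) \otimes H_1(\Gamma_j) \cong (A \otimes A)^{m_i m_j}, \quad i < j .
$$
The element $y \otimes y'$ is the class of the torus defined by the commuting pair $y, y'$. In \eqref{hopf}, it corresponds, up to sign, to the class of $\eta([y,y'])$. Thus $D_{ij}$ is generated by the classes of $\eta(\cC_{ij})$. The image of $N$ in $F/[F,F]$ is the direct sum of $\Z^{X_2}$ and a subgroup of $\Z^{X_1}$. Splitting \eqref{hopf}, we obtain
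\begin{equation}\label{dec}
N/[N,F] = \Big( \bigoplus_{i<j} D_{ij} \Big) \oplus B \oplus \Z^{X_2} .
\end{equation}
Here the last summand is freely generated by the classes of $\Omega_x$, $x \in X_2$, and $B$ is the direct sum of the $H_2(\Gamma_i)$ and a free abelian group of rank at most $rn$. In particular, $d(B) = O(n)$.

Call a pair $i < j$, and the commutators in $\cC_{ij}$, {\em left} if $j \le k/2$, {\em right} if $i > k/2$, and {\em mixed} otherwise. As $k > n/(2m_0)$, the numbers of left pairs and of right pairs grow quadratically in $n$. Therefore, for all $n$ greater than a bound that depends only on $G$, we can make the following choices in turn.

\begin{enumerate}
\item[(C1)] Choose a set $\cP$ of $d(B)$ left pairs. Let $\cC$ be the union of all $\cC_{ij}$ with $(i,j) \notin \cP$.
\item[(C2)] Choose distinct left commutators $C_x \in \cC$, $x \in X_1$. Let $\cC'$ be the rest of $\cC$.
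\item[(C3)] Let $g$ be the number of defining relators of $\Gamma$ outside $\cC'$, so that $g = O(n)$. Choose distinct left commutators $C^-_1, \dots, C^-_g \in \cC'$ and distinct right commutators $C^+_1, \dots, C^+_g \in \cC'$.
\end{enumerate}

We are free to multiply $W_x$ by elements of the sets $\cC_{ij}$ and their inverses. Doing so, we arrange that, for every $x \in X_1$, the component of the class of $\Omega_x$ in $\bigoplus D_{ij}$ is the class of $\eta(C_x)$. Put
$$
B' := B \oplus \bigoplus_{(i,j) \in \cP} D_{ij} .
$$
Let $\R$ consist of the elements $\Omega_x$, $x \in X$, the elements $\eta(C)$, $C \in \cC'$, and $d(B')$ elements of $N$ whose classes generate $B'$. The number of its entries is
$$
m := |X_2| + |\cC| + d(B') .
$$
Modulo $B' \oplus \Z^{X_2}$, the class of $\Omega_x$, $x \in X_1$, is that of $\eta(C_x)$. So \eqref{dec} shows that $\R$ generates $N$ modulo $[N,F]$.

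We claim that $m = d(N/[N,F])$. We have $B' \cong B \oplus (A \otimes A)^a$ for some $a \ge d(B)$, and $d_p(A \otimes A) = d_p(A)^2$. If $d_p(A) < r$, then
$$
d_p(B') \le d(B) + a(r^2 - 1) \le a r^2 ,
$$
whereas $d_p(B') \ge ar^2$ if $d_p(A) = r$. Hence there is a prime $p$ with $d_p(A) = r$ and $d_p(B') = d(B')$. For this prime, $d_p(D_{ij}) = |\cC_{ij}|$, and \eqref{dec} gives $d_p(N/[N,F]) = m$. The claim follows.

By Lemma~\ref{L2}, the subgroup $N$ is the normal closure of $\R$ and the images under $\eta$ of the $g$ defining relators outside $\cC'$. It remains to find $g$ slots. Let $J_l$ consist of the positions of $\eta(C_l^-)$ and $\eta(C_l^+)$ in $\R$, and consider the quotient of $F$ by the relations \eqref{tw}. The relations $\Omega_x = 1$ show that it is generated by the two subgroups
$$
Q^- := \langle \eta(Y_i) : i \le k/2 \rangle, \qquad Q^+ := \langle \eta(Y_i) : i > k/2 \rangle .
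$$
These subgroups centralize each other, because $\eta(C) = 1$ is among the relations \eqref{tw} for every mixed commutator $C$. The element $S_l = \eta(C_l^-) = \eta(C_l^+)$ belongs to both of them, and so it is central. Thus (S) holds.

By Lemma~\ref{L1}, we have $d_F(N) \le m = d(N/[N,F])$. This settles Case~2 and finishes the proof of Theorem~\ref{t1}. \qed

\begin{proof}[Proof of Corollary~\ref{c1}]
By Theorem~\ref{t1}, the number $\rk F - d_F(N)$ equals $b(G^n) - d(H_2(G^n))$ for every epimorphism $F \to G^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
The right side of the formula in Theorem~\ref{t1} is smallest when $\rk F = d(G^n)$. Hence
$$
\rho(G^n) = d(G^n) - n\, b(G) + d(H_2(G^n)) .
$$
By the K\"unneth formula,
$$
d(H_2(G^n)) = \max_p \Big( \binom n2 d_p(H_1(G))^2 + n\, d_p(H_2(G)) \Big) .
$$
This proves (a). In the situation of (b), the maximum equals $r^2 \binom n2 + cn$ for large $n$, and $d(G^n) = rn$ by Lemma~\ref{L5}.
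\end{proof}

\begin{proof}[Proof of Corollary~\ref{c3}]
The least number of generators of the module $N/[N,N]$ lies between $d(N/[N,F])$ and $d_F(N)$. These two numbers coincide by \eqref{low} and Theorem~\ref{t1}.
\end{proof}

\section{Direct Powers of Superperfect Groups}

The conclusion of Theorem~\ref{t1} can fail for a superperfect group. The example below follows the method of Swan \cite{S}; inefficient perfect groups with trivial multiplier were constructed by Kov\'acs \cite{Ko}.

\begin{thm}\label{t2}
There is a finite superperfect group $G$ such that $G^n$ is not efficient for any $n \ge 1$.
\end{thm}

\begin{proof}
The group $H := SL(2,7)$ is superperfect and has order prime to $11$. It has a nonreal irreducible character of degree $3$ with values in $\mathbb{Q}(\sqrt{-7})$. Since $-7$ is a square modulo $11$, we obtain an absolutely irreducible $\mathbb{F}_{11}H$-module $V$ of dimension $3$ that is not isomorphic to its dual $V^*$. As $H$ is perfect, $\Lambda^2 V \cong V^*$.

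Put $E := V \oplus V \oplus V$ and $G := E \rtimes H$. The module $H_2(E) = \Lambda^2 E$ is the direct sum of three copies of $\Lambda^2 V$ and three copies of $V \otimes V$. Neither $E$ nor $\Lambda^2 E$ has a trivial summand, and the orders of $E$ and $H$ are coprime. Hence $G$ is superperfect.

Regard $V^*$ as a $G$-module. By coprimality, $H^i(G; V^*) = H^i(E; V^*)^H$. Therefore $H^0(G; V^*) = 0$ and $H^1(G; V^*) = \operatorname{Hom}_H(E, V^*) = 0$, while
$$
\dim H^2(G; V^*) \ge \dim \operatorname{Hom}_H(\Lambda^2 E, V^*) \ge 6 .
$$
By the K\"unneth formula, the same statements hold for $G^n$ acting on $V^*$ through its first factor.

Let $K$ be the $2$-complex of a presentation of $G^n$ with $s$ generators and $t$ relators. With coefficients in $V^*$, the cohomology of $K$ agrees with that of $G^n$ in degrees $0$ and $1$, and contains it in degree $2$. Comparing Euler characteristics, we get $3(1 - s + t) \ge 6$, that is, $t \ge s + 1$. An efficient superperfect group has deficiency $0$, so $G^n$ is not efficient.
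\end{proof}

We do not determine which superperfect groups have efficient direct powers. Our proof relies on having many relators that are required by $H_2$, and in the superperfect case there are none. If $G$ is a nontrivial finite superperfect group, such as $SL(2,5)$, then $d(G^n)$ tends to infinity. Efficiency of all large powers of $G$ would thus produce finite groups of deficiency zero that need arbitrarily many generators. To our knowledge, no such group needing four generators has been found.

\begin{thebibliography}{99}

\bibitem{BBMN} L. Bartholdi, M. R. Bridson, R. Mikhailov and J. Nicholson, {\em Two-generator presentations with a relation gap}, preprint, arXiv:2610.23637.

\bibitem{B} M. R. Bridson, {\em Concise presentations of direct powers}, Proc. Amer. Math. Soc. {\bf 150} (2022).

\bibitem{Br} K. S. Brown, {\em Cohomology of groups}, Springer-Verlag, 1982.

\bibitem{CMRW} C. M. Campbell, I. Miyamoto, E. F. Robertson and P. D. Williams, {\em The efficiency of $PSL(2,p)^3$ and other direct products of groups}, Glasgow Math. J. {\bf 39} (1997), 259--268.

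\bibitem{CRW} C. M. Campbell, E. F. Robertson and P. D. Williams, {\em Efficient presentations for direct powers of imperfect groups}, Algebra Colloq. {\bf 4} (1997), 21--27.

\bibitem{E} D. B. A. Epstein, {\em Finite presentations of groups and $3$-manifolds}, Quart. J. Math. Oxford {\bf 12} (1961), 205--212.

\bibitem{H} J. Harlander, {\em Closing the relation gap by direct product stabilization}, J. Algebra {\bf 182} (1996), 511--521.

\bibitem{HLM} C. Hog, M. Lustig and W. Metzler, {\em Presentation classes, $3$-manifolds and free products}, Geometry and topology, Lecture Notes in Math., vol. 1167, Springer-Verlag, 1985, 154--167.

\bibitem{Ke} P. E. Kenne, {\em Presentations for some direct products}, Bull. Austral. Math. Soc. {\bf 28} (1983), 131--133.

\bibitem{K} M. A. Kervaire, {\em Multiplicateurs de Schur et $K$-th\'eorie}, Essays on topology and related topics, Springer-Verlag, 1970, 212--225.

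\bibitem{Ko} L. G. Kov\'acs, {\em Finite groups with trivial multiplicator and large deficiency}, Groups--Korea '94, de Gruyter, 1995, 211--225.

\bibitem{L} M. Lustig, {\em Non-efficient torsion-free groups exist}, Comm. Algebra {\bf 23} (1995), 215--218.

\bibitem{M} J. Milnor, {\em Introduction to algebraic $K$-theory}, Ann. of Math. Studies, vol. 72, Princeton Univ. Press, 1971.

\bibitem{S} R. G. Swan, {\em Minimal resolutions for finite groups}, Topology {\bf 4} (1965), 193--208.

\bibitem{W} J. Wiegold, {\em The Schur multiplier: an elementary approach}, Groups--St Andrews 1981, London Math. Soc. Lecture Note Ser., vol. 71, Cambridge Univ. Press, 1982, 137--154.

\bibitem{WW} J. Wiegold and J. S. Wilson, {\em Growth sequences of finitely generated groups}, Arch. Math. {\bf 30} (1978), 337--343.

\end{thebibliography}

\end{document}
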